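\documentclass[11pt,twoside]{article}
\usepackage{mathtools}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\stt}{S([t,\infty))}

\title{A short construction of infinite soliton trains\\
for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Le Coz, Li and Tsai on the existence
and uniqueness of fast-moving infinite soliton trains. Each soliton is cut
into a core and a tail. The cores have disjoint supports, so the nonlinearity
is exactly additive on them, and the Lipschitz bound that drives the
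contraction also controls all the interactions. The separate analysis of the
source term is then unnecessary, and so are pointwise bounds on the solitons.
The proof also reaches the endpoint of the integrability condition on the
frequencies.

\smallskip
\noindent{\it Keywords:}\quad soliton train, multi-soliton,
nonlinear Schr\"odinger equations.

\smallskip
\noindent{\it 2020 Mathematics Subject Classification:} 35Q55 (35C08, 35Q51).
\end{abstract}

\section{Introduction}

This note is concerned with the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_t u+\Delta u=-|u|^\alpha u=:-f(u),\qquad (t,x)\in\R\times\R^d,
\end{equation}
in the energy-subcritical range $0<\alpha<\alpha_{\max}$. Here
$\alpha_{\max}=\infty$ if $d=1,2$ and $\alpha_{\max}=\frac4{d-2}$ if $d\ge3$.
Our aim is to simplify the construction of \emph{infinite soliton trains},
which are solutions approaching a sum of infinitely many solitary waves as
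$t\to+\infty$.

Outside the integrable case, solutions made of finitely many ground state
solitons were obtained by Merle \cite{Me90}, Martel and Merle \cite{MaMe06},
and C\^ote, Martel and Merle \cite{CoMaMe11}. C\^ote and Le Coz \cite{CoLC11}
showed that excited states are allowed when the relative speeds are large.
Infinitely many solitons appear in the work of Kamvissis \cite{Ka95} on the
integrable equation. For all $d$ and $\alpha$ as above, infinite trains were
first constructed by Le Coz, Li and Tsai \cite[Theorem 1.1]{LLT}. Their
argument was reworked and extended by Le Coz and Tsai \cite{LT} and by Lin and
Tsai \cite{LiT}. We state the theorem in Section \ref{subsec:infinite} and
compare the proofs in Section \ref{subsec:strategy}.

\subsection{Infinite soliton trains}\label{subsec:infinite}

We use throughout the exponents
\[
p=\alpha+2,\qquad p'=\frac{p}{\alpha+1},\qquad
\theta=d\Bigl(\frac12-\frac1p\Bigr),\qquad
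\sigma=\frac1\alpha-\frac d{2p}=\frac{1-\theta}{\alpha}.
\]
The condition on $\alpha$ says that $0<\theta<1$; in particular $\sigma>0$.

Fix a bound state, that is, a nonzero solution $\Phi_0\in H^1(\R^d)$ of
\begin{equation}\label{elliptic}
-\Delta\Phi_0+\Phi_0=|\Phi_0|^\alpha\Phi_0 .
\end{equation}
Frequencies $\omega_j>0$, phases $\gamma_j\in\R$ and velocities
$v_j\in\R^d$, $j\ge1$, determine the solitons and the profile of the train:
\begin{equation}\label{solitons}
R_j(t,x)=e^{i(\omega_jt-\frac14|v_j|^2t+\frac12v_j\cdot x+\gamma_j)}
\omega_j^{\frac1\alpha}\Phi_0\bigl(\sqrt{\omega_j}\,(x-v_jt)\bigr),
\qquad R_\infty=\sum_{j=1}^\infty R_j .
\end{equation}

\begin{assumption}\label{assumption}
For some constants $A>0$ and $v_\star>0$, the following hold.
\begin{itemize}
\item (Integrability)
\begin{equation}\label{integrability}
\sum_{j=1}^\infty\omega_j^\sigma\le A .
\end{equation}
\item (High relative speeds)
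\begin{equation}\label{speeds}
\sqrt{\min\{\omega_j,\omega_k\}}\;|v_j-v_k|\ge v_\star,
\qquad\forall\,j\ne k .
\end{equation}
\end{itemize}
\end{assumption}

Writing $u=R_\infty+\eta$ and asking that $\eta$ vanish at $t=+\infty$ leads
to the equation
\begin{equation}\label{duhamel}
\eta(t)=-i\int_t^\infty e^{i(t-\tau)\Delta}
\Bigl(f(R_\infty+\eta)-\sum_{j=1}^\infty f(R_j)\Bigr)(\tau)\,d\tau,
\qquad\forall\,t\ge0 .
\end{equation}
The Strichartz space $S(I)$ in the next statement is defined in
Section \ref{sec:perturbation}.

\begin{theorem}[Existence and uniqueness of an infinite soliton train]
\label{thm:main}
Let $d\ge1$ and $0<\alpha<\alpha_{\max}$. There is $K=K(d,\alpha,\Phi_0)>0$
with the following property. If Assumption \ref{assumption} holds with
\[
v_\star\ge v_\sharp:=KA^{1/\sigma},
\]
then \eqref{duhamel} has a solution $\eta\in S([0,\infty))$ such that
\begin{equation}\label{decay}
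\norm{\eta}_{\stt}+\norm{\eta(t)}_{L^{\alpha+2}}\le Ce^{-v_\star t/4},
\qquad\forall\,t\ge0,
\end{equation}
where $C=C(d,\alpha,\Phi_0,A)$. It is the only solution of \eqref{duhamel}
for which
\begin{equation}\label{class}
\sup_{t\ge0}\,e^{v_\sharp t/4}\norm{\eta(t)}_{L^{\alpha+2}}<\infty .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{LLT}, with the constant
$c_1$ of that statement equal to $\frac14$. The hypotheses there are
\eqref{speeds} and
\begin{equation}\label{old}
A_\omega:=\sum_j\omega_j^{\sigma_1}<\infty,\qquad
\sigma_1=\frac1\alpha-\frac d{2r_1},
\end{equation}
for some $r_1\ge1$ with $\frac{d\alpha}2<r_1<\alpha+2$. Then
$0<\sigma_1<\sigma$, so \eqref{integrability} holds with
$A=A_\omega^{\sigma/\sigma_1}$. Uniqueness is asserted there in the class
\eqref{decay}, which is contained in \eqref{class} whatever the value of $C$.
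\end{remark}

\begin{remark}
Condition \eqref{integrability} is the excluded endpoint $r_1=\alpha+2$ of
\eqref{old}, and it is strictly weaker. For instance, if $e$ is a unit vector,
the parameters $\omega_j=(j\log^2(j+1))^{-1/\sigma}$ and
$v_j=jv_\star\omega_j^{-1/2}e$ satisfy Assumption \ref{assumption}, while
\eqref{old} fails for every $r_1<\alpha+2$.
\end{remark}

\begin{remark}
Since $\norm{R_j(t)}_{L^p}=\omega_j^\sigma\norm{\Phi_0}_{L^p}$, the series
$\sum R_j$ and $\sum f(R_j)$ converge in $L^\infty_tL^p_x$ and
$L^\infty_tL^{p'}_x$ respectively. The equations of the $R_j$ can thus be
summed, and $u=R_\infty+\eta$ solves \eqref{nls} in the sense of
distributions for $t>0$. The arXiv version of \cite{LLT} prints $i$ instead
of $-i$ in \eqref{duhamel}, and omits the factor $t$ after $|v_j|^2$ in
\eqref{solitons}; we follow \cite{LT} on both points. The proof of
Theorem \ref{thm:main} sees neither this sign nor the phases, so it covers
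both readings.
\end{remark}

\subsection{Strategy of the proof}\label{subsec:strategy}

In \cite{LLT,LT,LiT} the construction has two parts: a contraction, and a
proof that the source term $H=f(R_\infty)-\sum f(R_j)$ decays exponentially
in $L^{p'}$. The second part is carried out in \cite[Lemma 4.1]{LLT}, in
\cite[Section 3]{LiT} and, in the simplest form known to us, in
\cite[Section 4.1]{LT}. Each time, one starts from the pointwise exponential
decay of bound states, which rests on elliptic regularity. One then bounds the
train in $L^\infty\cap L^{r_1}$, proves that $H$ decays in $L^\infty$, proves
that $H$ is bounded in $L^s$ for a suitable $s<p'$, and interpolates. The need
for $s<p'$ is what forces $r_1<\alpha+2$, and the resulting rate $c_1$ tends
to $0$ as $r_1\to\alpha+2$.

We replace these steps by an identity. At a given time, restrict the solitons
to pairwise disjoint balls. Let $P$ be the sum of these \emph{cores}, and let
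$Q_j$ be the remaining \emph{tails}. As $f$ is additive on functions with
disjoint supports,
\[
f(R_\infty+\eta)-\sum_jf(R_j)
=f\Bigl(P+\sum_jQ_j+\eta\Bigr)-f(P)-\sum_jf(Q_j).
\]
The tails now enter in the same way as the unknown $\eta$. Both are handled by
the Lipschitz bound for $f:L^p\to L^{p'}$, which the contraction requires in
any case. Sharp cut-offs cost nothing, since they are never differentiated.
Of the bound state we only need decay in $L^p$, which follows from one
integration by parts.

The other ingredients are borrowed. The contraction in $L^p$ with a large
exponential weight in time is that of \cite[Proposition 2.3]{LLT}, and
time-weighted $L^{p'}$--$L^p$ arguments go back at least to Strauss
\cite{St81}. The disjointness of the balls is the geometric fact behind the
choice of a nearest soliton in \cite{LT}, where it serves to bound $H$ in
$L^\infty$. The integration by parts is Agmon's method \cite{Ag82}.

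Section \ref{sec:perturbation} solves the integral equation for any family of
functions with almost disjoint supports, and Section \ref{sec:infty} checks
that the solitons form such a family. We quote only the Sobolev, dispersive
and Strichartz inequalities. The last of these is used once, after $\eta$ has
been found, to bound the first norm in \eqref{decay}.

\section{The perturbation argument}\label{sec:perturbation}

\subsubsection*{Preliminaries and notation}

We write $\norm{\cdot}_r$ for the norm of $L^r(\R^d)$. For $\mu>0$, let
$X^r_\mu$ be the Banach space of measurable maps $u:[0,\infty)\to L^r(\R^d)$
such that
\[
\norm{u}_{r,\mu}:=\sup_{t\ge0}e^{\mu t}\norm{u(t)}_r<\infty .
\]

Clearly $\norm{f(u)}_{p'}=\norm{u}_p^{\alpha+1}$. The real differential of $f$
at $z\in\mathbb C$ has norm $(\alpha+1)|z|^\alpha$. Integrating it along the
segment from $w$ to $u$, and using H\"older's inequality with
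$\frac1{p'}=\frac\alpha p+\frac1p$, we get
\begin{equation}\label{lipschitz}
\norm{f(u)-f(w)}_{p'}\le
(\alpha+1)\max\{\norm{u}_p,\norm{w}_p\}^\alpha\,\norm{u-w}_p .
\end{equation}

Set $DF(t)=-i\int_t^\infty e^{i(t-\tau)\Delta}F(\tau)\,d\tau$. The dispersive
inequality \cite[Section 2.2]{Ca03} gives
$\norm{e^{is\Delta}g}_p\le|s|^{-\theta}\norm{g}_{p'}$ for $s\ne0$. Since
$\int_0^\infty s^{-\theta}e^{-\mu s}ds=\Gamma(1-\theta)\mu^{\theta-1}$, it
follows that
\begin{equation}\label{linear}
\norm{DF}_{p,\mu}\le\Gamma(1-\theta)\,\mu^{\theta-1}\norm{F}_{p',\mu}.
\end{equation}

A pair $(q,r)\in[2,\infty]^2$ is called admissible when
$\frac2q+\frac dr=\frac d2$. If $d=2$ we also require $q>q_1$, where $q_1>2$
is fixed once and for all. As in \cite{LLT}, the norm of $S(I)$ is the
supremum of the $L^q(I,L^r)$ norms over admissible pairs, and $S(I)$ is the
closure of $C_c^\infty(\R\times\R^d)$ for this norm. With $a=2/\theta>2$ we
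have $\frac2a+\frac dp=\frac d2$, and the inhomogeneous Strichartz inequality
(see \cite[Section 2.3]{Ca03} and \cite{KeTa98}) reads
\begin{equation}\label{strichartz}
\norm{DF}_{\stt}\le C_S\norm{F}_{L^{a'}([t,\infty),L^{p'})},
\qquad a'=\frac a{a-1},
\end{equation}
with $C_S=C_S(d,\alpha)$. When the right side is finite, $DF$ does belong to
$\stt$. Indeed, by density it suffices to consider a test function $F$, and
then $DF$ is smooth in time with values in the Schwartz class and vanishes for
large times.

\begin{proposition}\label{prop:main}
Let $M>0$, define $\lambda_*>0$ by
\begin{equation}\label{lambda}
\lambda_*^{1-\theta}=2p\,\Gamma(1-\theta)(2M)^\alpha,
\end{equation}
and let $\lambda\ge\lambda_*$. Let $W_j:[0,\infty)\to L^p(\R^d)$, $j\ge1$, be
measurable. Suppose that for each $t\ge0$ there are pairwise disjoint
measurable sets $B_j(t)\subset\R^d$ such that
\begin{equation}\label{hypothesis}
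\sum_j\norm{W_j(t)}_p\le M,\qquad
\sum_j\norm{W_j(t)}_{L^p(\R^d\setminus B_j(t))}\le Me^{-\lambda t}.
\end{equation}
Put $W=\sum_jW_j$ and $N(\eta)=f(W+\eta)-\sum_jf(W_j)$. Then the equation
$\eta=DN(\eta)$ has exactly one solution in $X^p_{\lambda_*}$. This solution
belongs to $S([0,\infty))$ and satisfies
\[
\norm{\eta(t)}_p\le Me^{-\lambda t},\qquad
\norm{\eta}_{\stt}\le C(d,\alpha,M)e^{-\lambda t},\qquad\forall\,t\ge0 .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Existence.} Let $\eta$ lie in the ball
$\mathcal B=\{\norm{\eta}_{p,\lambda}\le M\}$ of $X^p_\lambda$. At a fixed time
$t$, set
\[
P=\sum_j\mathbf 1_{B_j}W_j,\qquad Q_j=\mathbf 1_{\R^d\setminus B_j}W_j .
\]
As $f(0)=0$, we have $f(W_j)=f(\mathbf 1_{B_j}W_j)+f(Q_j)$. As the $B_j$ are
disjoint, we have $\sum_jf(\mathbf 1_{B_j}W_j)=f(P)$. Therefore
\[
N(\eta)=f(W+\eta)-f(P)-\sum_jf(Q_j).
\]
By \eqref{hypothesis}, both $W+\eta$ and $P$ have $L^p$ norm at most $2M$, and
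their difference $\eta+\sum_jQ_j$ has $L^p$ norm at most $2Me^{-\lambda t}$.
Also $\sum_j\norm{Q_j}_p^{\alpha+1}\le M^{\alpha+1}e^{-\lambda t}$. Hence
\eqref{lipschitz} gives
\begin{equation}\label{size}
\norm{N(\eta)}_{p',\lambda}\le(\alpha+1)(2M)^{\alpha+1}+M^{\alpha+1}
\le p\,(2M)^{\alpha+1}.
\end{equation}
By \eqref{linear} and \eqref{lambda}, $\norm{DN(\eta)}_{p,\lambda}\le M$, so
$DN$ maps $\mathcal B$ into itself.

If $\norm{\eta_1(t)}_p$ and $\norm{\eta_2(t)}_p$ are at most $L$ for all $t$,
then \eqref{lipschitz} and \eqref{linear} give, for every $\mu>0$,
\begin{equation}\label{difference}
\norm{DN(\eta_1)-DN(\eta_2)}_{p,\mu}\le
p\,\Gamma(1-\theta)\,\mu^{\theta-1}(M+L)^\alpha\,
\norm{\eta_1-\eta_2}_{p,\mu}.
\end{equation}
For $L=M$ and $\mu\ge\lambda_*$, the constant is at most $\frac12$. Taking
$\mu=\lambda$, we see that $DN$ is a contraction of $\mathcal B$. Its fixed
point $\eta$ satisfies, by \eqref{strichartz} and \eqref{size},
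\[
\eta\in S([0,\infty)),\qquad
\norm{\eta}_{\stt}\le
C_S\,p\,(2M)^{\alpha+1}(a'\lambda_*)^{-1/a'}e^{-\lambda t}.
\]

\emph{Uniqueness.} Let $\eta_1,\eta_2\in X^p_{\lambda_*}$ be two solutions.
Their $L^p$ norms are bounded by some $L$ on $[0,\infty)$, and by $M$ on some
interval $[T,\infty)$. Since $DF(t)$ involves only times $\tau\ge t$, estimate
\eqref{difference} also holds with $[0,\infty)$ replaced by $[T,\infty)$. Used
there with the bound $M$ and $\mu=\lambda_*$, it shows that $\eta_1=\eta_2$ on
$[T,\infty)$. Consequently $\norm{\eta_1-\eta_2}_{p,\mu}$ is finite for every
$\mu$. For $\mu$ large the constant in \eqref{difference} is less than $1$,
and so $\eta_1=\eta_2$ on $[0,\infty)$.
\end{proof}

\section{Construction of the train}\label{sec:infty}

The following decay property of bound states is classical. We include its
proof to show that no regularity theory is involved.

\begin{lemma}[Decay of $\Phi_0$]\label{lem:decay}
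The quantity $b:=\norm{e^{|x|/2}\Phi_0}_p$ is finite.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
For $n\ge1$, the weight $w=e^{\min\{|x|,n\}/2}$ is bounded and Lipschitz, with
$|\nabla w|\le w/2$. Test \eqref{elliptic} against
$w^2\overline{\Phi_0}\in H^1$ and use the identity
\[
\operatorname{Re}\bigl(\nabla\Phi_0\cdot\nabla(w^2\overline{\Phi_0})\bigr)
=|\nabla(w\Phi_0)|^2-|\nabla w|^2|\Phi_0|^2 .
\]
Together with the embedding $H^1\subset L^p$ and H\"older's inequality, this
yields, for some $c=c(d,\alpha)>0$ and every $\rho>0$,
\begin{align*}
c\norm{w\Phi_0}_p^2\le\tfrac34\norm{w\Phi_0}_{H^1}^2
&\le\int_{\R^d}|\Phi_0|^\alpha|w\Phi_0|^2\,dx\\
&\le e^{\rho}\norm{\Phi_0}_p^p
+\norm{\Phi_0}_{L^p(|x|>\rho)}^\alpha\norm{w\Phi_0}_p^2 .
\end{align*}
Fix $\rho$ such that $\norm{\Phi_0}_{L^p(|x|>\rho)}^\alpha\le c/2$. Then
$\norm{w\Phi_0}_p$ is bounded independently of $n$, and monotone convergence
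concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $t\ge0$, let
\[
B_j(t)=\bigl\{x\in\R^d:\ \sqrt{\omega_j}\,|x-v_jt|<\tfrac12v_\star t\bigr\}.
\]
These sets are pairwise disjoint. Indeed, by \eqref{speeds}, a point $x$ of
$B_j(t)\cap B_k(t)$ with $j\ne k$ would satisfy
\[
v_\star t\le\sqrt{\min\{\omega_j,\omega_k\}}\,|v_j-v_k|\,t
\le\sqrt{\omega_j}\,|x-v_jt|+\sqrt{\omega_k}\,|x-v_kt|<v_\star t .
\]
The change of variable $y=\sqrt{\omega_j}\,(x-v_jt)$ and
Lemma \ref{lem:decay} give $\norm{R_j(t)}_p\le b\,\omega_j^\sigma$ and
\[
\norm{R_j(t)}_{L^p(\R^d\setminus B_j(t))}
=\omega_j^\sigma\norm{\Phi_0}_{L^p(|y|\ge v_\star t/2)}
\le b\,\omega_j^\sigma e^{-v_\star t/4}.
\]
By \eqref{integrability}, the functions $W_j=R_j$ therefore satisfy
\eqref{hypothesis} with $M=bA$ and $\lambda=v_\star/4$. Since
$1-\theta=\alpha\sigma$, definition \eqref{lambda} becomes
\[
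4\lambda_*=KA^{1/\sigma}=v_\sharp,\qquad\text{where}\quad
K:=4\bigl(2p\,\Gamma(1-\theta)(2b)^\alpha\bigr)^{\frac1{1-\theta}} .
\]
Thus $v_\star\ge v_\sharp$ means $\lambda\ge\lambda_*$, the class
\eqref{class} is $X^p_{\lambda_*}$, and \eqref{duhamel} is the equation
$\eta=DN(\eta)$. Proposition \ref{prop:main} now gives all the assertions of
the theorem.
\end{proof}

\end{document}
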